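\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\s}{\mathfrak{sl}_2}
\newcommand{\pg}{\mathfrak{pgl}_2}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
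\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Possible indices in fixed degree]{Possible indices for the Galois image of elliptic curves over number fields of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina found the indices of the adelic Galois image that occur for non-CM elliptic curves over $\QQ$, assuming surjectivity at large primes and discarding finitely many $j$-invariants. We extend his theorem to all number fields of a given degree $d$ at once, with a single finite set of exceptions. The quantity we study is the index in $\SL_2(\Zhat)$ of the commutator subgroup of the image; over $\QQ$ it is the index of the image itself. We define a finite set $\calI_d$ of possible values in terms of modular curves, and we prove unconditionally that its elements are exactly the values taken by infinitely many $j$-invariants of degree $d$. The set $\calI_d$ has $d^{1+o(1)}$ elements. The largest value in degree at most $d$ has order of magnitude $(d\log\log d)^2$, while the largest value in odd degree $d$ has order of magnitude $d^2$.
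\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Consider an elliptic curve $E$ over a number field $K$. After a compatible choice of bases for the groups $E[N]$, the action of $\Gal_K:=\Gal(\Qbar/K)$ on the torsion points gives a representation
\[
\rho_E\colon \Gal_K\to \GL_2(\Zhat).
\]
Write $\rho_{E,N}$ for its reduction modulo $N$. Serre \cite{Ser72} proved that $\rho_E$ has open image when $E$ is non-CM. Over $\QQ$, the index of this image is described by Theorems~1.3 and~1.5 of \cite{Zyw15}.

\begin{thm}[Zywina]\label{T:Zywina}
There is an explicit set $\calI$ of $38$ integers, the largest being $1536$, with the following properties. For each $c$, the elliptic curves $E/\QQ$ that have $\rho_{E,\ell}$ surjective for all primes $\ell>c$ satisfy $[\GL_2(\Zhat):\rho_E(\Gal_\QQ)]\in\calI$, apart from finitely many $j$-invariants. Each element of $\calI$ is the index for infinitely many $j$-invariants.
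\end{thm}

Our goal is a version of this theorem in which $K$ ranges over \emph{all} number fields of degree $d$, while the set of exceptional $j$-invariants stays finite. For a non-CM curve $E/K$, define
\[
\iota(E):=[\SL_2(\Zhat):\rho_E(\Gal_K)'],
\]
where the prime denotes the commutator subgroup. When $K=\QQ$, this is the index in Theorem~\ref{T:Zywina}; see \cite[Proposition~2.1]{Zyw15}. In general, $[\GL_2(\Zhat):\rho_E(\Gal_K)]$ divides $[K:\QQ]\cdot\iota(E)$, and $\iota(E)$ depends only on $K$ and $j_E$ (Lemma~\ref{L:basic}). For a non-CM $j\in\Qbar$, let $\iota(j)$ be its value for $K=\QQ(j)$.

The possible values will be read off from the modular curves $X_G$, which we recall in \S\ref{S:modular}. Degrees of points and divisors are always taken over $\QQ$.

\begin{defn}\label{D:main}
Fix $d\geq 1$. Let $\calG_d$ be the set of open subgroups of $\GL_2(\Zhat)$ that contain the scalar matrices and whose level has no prime factor greater than $202d$. For $G\in\calG_d$, a closed point of $X_G$ of degree $d$ is \emph{exact} if it is not the image of a degree $d$ point of $X_B$ for any $B\in\calG_d$ with $B\subsetneq G$. Let $\calA_d$ be the set of $G\in\calG_d$ for which $X_G$ has infinitely many exact points whose $j$-invariant has degree $d$. Define
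\[
\calI_d:=\{[\SL_2(\Zhat):G'] : G\in\calA_d\}.
\]
\end{defn}

We will see that every $G\in\calA_d$ has index less than $202d$. So only finitely many modular curves are involved, and $\calI_d$ is finite. Set
\[
B(d):=3072\,(202d)^2\prod_p \frac{p+1}{p-1},
\]
where $p$ runs over the first $\lfloor\log_2(202d)\rfloor$ odd primes. By Mertens' theorem, $B(d)\ll (d\log\log d)^2$ for $d\geq3$.

\begin{thm}\label{T:main}
Fix integers $d\geq 1$ and $c$. There is a finite set $J\subseteq\Qbar$ with the following property. Let $K$ be any number field of degree $d$, and let $E/K$ be a non-CM elliptic curve such that $j_E\notin J$ and $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$ for all primes $\ell>c$.
\begin{enumerate}
\item If $K=\QQ(j_E)$, then $\rho_E(\Gal_K)'$ is conjugate to $G'$ for some $G\in\calA_d$. In particular, $\iota(E)\in\calI_d$.
\item We always have $\iota(E)\leq B(d)$. If $K$ has a real place, then $\iota(E)\leq 3\cdot10^8\,d^2$.
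\end{enumerate}
\end{thm}

The next two theorems make no assumption on the large primes. The first shows that $\calI_d$ is the smallest set for which Theorem~\ref{T:main} holds. It also shows that $\calI_1=\calI$.

\begin{thm}\label{T:minimal}
For integers $d,n\geq1$, there are infinitely many non-CM $j\in\Qbar$ of degree $d$ with $\iota(j)=n$ if and only if $n\in\calI_d$.
\end{thm}

The second shows that both bounds in Theorem~\ref{T:main}(ii) are optimal up to a constant factor.

\begin{thm}\label{T:size}
With absolute implicit constants, the following hold.
\begin{enumerate}
\item For $d\geq3$, we have $\max(\calI_1\cup\cdots\cup\calI_d)\asymp(d\log\log d)^2$.
\item For every $d$, we have $d^2<\max\calI_d\leq B(d)$. For odd $d$, we have $\max\calI_d\leq3\cdot10^8\,d^2$.
\item We have $|\calI_d|=d^{1+o(1)}$ as $d\to\infty$.
\end{enumerate}
\end{thm}

The hypothesis on the primes $\ell>c$ in Theorem~\ref{T:main} is expected to be automatic. This is the degree $d$ form of Serre's uniformity question, cf.~\cite[Hypothesis~1]{Bou26}.

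\begin{conj}\label{C:uniform}
For each $d$ there is a constant $c$ such that $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$ whenever $E$ is a non-CM elliptic curve over $K=\QQ(j_E)$, $[K:\QQ]=d$ and $\ell>c$.
\end{conj}

\begin{cor}\label{C:equiv}
Conjecture~\ref{C:uniform} holds for a given $d$ if and only if $\iota(j)\in\calI_d$ for all but finitely many $j\in\Qbar$ of degree $d$.
\end{cor}

\begin{remark}\hfill
\begin{enumerate}
\item For a \emph{fixed} number field $K$, and assuming large image at the primes $\ell>19$, Zywina \cite[Theorem~1.2]{Zyw24} proved that $\rho_E(\Gal_K)\cap\SL_2(\Zhat)$ has index at most $1382400$ in $\SL_2(\Zhat)$ outside a finite set of $j$-invariants depending on $K$.

When only the degree is fixed, Cadoret and Tamagawa \cite{CT13} gave a non-explicit bound for each $\ell$-adic index, and \cite[Proposition~6.1]{BELOV} extends this to any finite set of primes. Clark and Pollack \cite{CP18} showed that each $\ell$-adic index is at most $3200d^2/7$ outside a finite set of $j$-invariants. Proposition~\ref{P:madic} replaces their bound by $404d$.

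\item Turcas \cite{Tur26} has deduced Conjecture~\ref{C:uniform}, and an ineffective bound for the adelic index in terms of $d$, from the weak Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge, with proofs omitted, of both conjectures. We use none of this. By Corollary~\ref{C:equiv}, any proof of Conjecture~\ref{C:uniform} removes the hypothesis on large primes from Theorem~\ref{T:main}(i).

\item We do not prove Conjecture~\ref{C:uniform}, our set $J$ is ineffective, and we do not list the elements of $\calI_d$ for $d\geq2$. For the index of $\rho_E(\Gal_K)$ in $\GL_2(\Zhat)$, Theorem~\ref{T:main} gives the bound $d\,B(d)$. Our optimality statements concern $\iota$ only.
\end{enumerate}
\end{remark}

\subsection{Overview}
In \S\ref{S:commutator} and \S\ref{S:modular}, we reduce to the groups in $\calA_d$. This follows the strategy of \cite{Zyw15}, with genus replaced by gonality as in \cite{CT13} and \cite{CP18}.

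Two ingredients of \cite{Zyw15} are special to $d=1$, and most of our work goes into replacing them. The first is a machine computation of commutator subgroups. In \S\ref{S:index}, we instead prove an inequality valid for all open subgroups. The non-split Cartan groups are extremal, and they account for the factor $(\log\log d)^2$.

The second is Mazur's theorem on rational isogenies, which is needed to show that each index really occurs. In \S\ref{S:families}, we prove that the conclusion of Conjecture~\ref{C:uniform} holds for infinitely many members of each family in Definition~\ref{D:main}. This includes the sparse families parametrized by abelian varieties. The main theorems are proved in \S\ref{S:proofs}.

\subsection{Notation}
The letters $\ell$, $p$ and $q$ denote primes. For $m\geq2$, set $\ZZ_m:=\prod_{\ell\mid m}\ZZ_\ell$, and let $\rho_{E,m^\infty}$ be the projection of $\rho_E$ to $\GL_2(\ZZ_m)$. Commutator subgroups are closed by definition. We write $G(N)$ for the image of a matrix group $G$ modulo $N$.

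We will use without comment that there are only finitely many CM $j$-invariants of each degree. For $j\neq0,1728$ in a field of characteristic not $2$ or $3$, let $E_j$ be the elliptic curve
\[
y^2=x^3-27j(j-1728)x+54j(j-1728)^2.
\]
It has $j$-invariant $j$ and discriminant $2^{12}3^{12}j^2(j-1728)^3$.

\section{Commutator subgroups of Galois images}\label{S:commutator}

Fix a non-CM elliptic curve $E$ over a number field $K$ of degree $d$.

\begin{lemma}\label{L:basic}
Up to conjugacy, the group $\pm\rho_E(\Gal_K)$ depends only on $K$ and $j_E$, and hence so does $\iota(E)$. The index of $\rho_E(\Gal_K)$ in $\GL_2(\Zhat)$ divides $d\cdot\iota(E)$.
\end{lemma}
\begin{proof}
Any other curve over $K$ with the same $j$-invariant is a quadratic twist of $E$, and twisting multiplies $\rho_E$ by a character with values $\pm I$. This proves the first claim.

Since $\det\circ\rho_E$ is the cyclotomic character, its image has index dividing $d$ in $\Zhat^\times$. The second claim follows because $\rho_E(\Gal_K)\cap\SL_2(\Zhat)$ contains $\rho_E(\Gal_K)'$.
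\end{proof}

The finiteness of $\iota(E)$ follows from Serre's theorem and Proposition~\ref{P:global} below.

\begin{lemma}\label{L:small index}
A proper closed subgroup of $\SL_2(\ZZ_\ell)$ or of $\SL_2(\FF_\ell)$ has index at least $\ell$.
\end{lemma}
\begin{proof}
Both groups are generated by their upper and lower unipotent subgroups. These are pro-$\ell$ groups, so they act trivially on a coset space with fewer than $\ell$ elements.
\end{proof}

Let $m$ be the product of the primes $\ell\leq202d$, and define
\begin{equation}\label{E:GE}
G_E:=\big(\ZZ_m^\times\cdot\rho_{E,m^\infty}(\Gal_K)\big)\times\prod_{\ell\nmid m}\GL_2(\ZZ_\ell).
\end{equation}
This is the smallest group in $\calG_d$ that contains $\rho_E(\Gal_K)$. The proof of the next lemma is that of \cite[\S4.4]{Zyw15}.

\begin{lemma}\label{L:Goursat}
If $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$ for all $\ell>202d$, then $\rho_E(\Gal_K)'=G_E'$.
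\end{lemma}
\begin{proof}
We have $G_E'=\rho_{E,m^\infty}(\Gal_K)'\times\prod_{\ell\nmid m}\SL_2(\ZZ_\ell)$. Its closed subgroup $H:=\rho_E(\Gal_K)'$ maps onto the first factor. For $\ell\nmid m$, the group $\SL_2(\FF_\ell)$ is perfect and so equals $H(\ell)$. Hence $H$ maps onto $\SL_2(\ZZ_\ell)$ by \cite[IV, \S3.4, Lemma~3]{Ser68}.

For $\ell\nmid m$, the only finite simple quotient of $\SL_2(\ZZ_\ell)$ is $\PSL_2(\FF_\ell)$. It is not a quotient of the first factor, since $\ell$ divides none of the integers $p(p^2-1)$ with $p\mid m$. So no two factors have a finite simple quotient in common, and Goursat's lemma gives $H=G_E'$.
\end{proof}

\section{Modular curves}\label{S:modular}

\subsection{Points of $X_G$}
Let $G$ be an open subgroup of $\GL_2(\Zhat)$ containing $-I$. We recall some standard facts, cf.~\cite[\S2.2]{Zyw24}, whose groups are the transposes of ours.

The modular curve $X_G$ is a smooth, projective and connected curve over $\QQ$. It is geometrically connected over its field of constants $k_G$, which has degree $[\Zhat^\times:\det G]$. The curve $X_G\otimes_{k_G}\CC$ is the classical modular curve of a congruence subgroup that contains $-I$ and has index $[\SL_2(\Zhat):G\cap\SL_2(\Zhat)]$ in $\SL_2(\ZZ)$.

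The $j$-invariant gives a morphism $\pi_G\colon X_G\to\PP^1_\QQ$ of degree $[\GL_2(\Zhat):G]$. For a non-CM curve $E/K$, the geometric fiber of $\pi_G$ over $j_E$ is the set $\GL_2(\Zhat)/G$, with $\Gal_K$ acting through $\rho_E$. This description is compatible with the natural morphisms $X_B\to X_G$ for $B\subseteq G$. In particular, $j_E\in\pi_G(X_G(K))$ if and only if $\rho_E(\Gal_K)$ is conjugate to a subgroup of $G$.

For $G\in\calG_d$, let $S_G$ be the set of non-CM $j\in\Qbar$ of degree $d$ for which the group (\ref{E:GE}) of the curve $E_j/\QQ(j)$ is conjugate to $G$. By the description of the fibers, $S_G$ consists of the non-CM $j$-invariants of degree $d$ that come from exact points of $X_G$. Therefore,
\begin{equation}\label{E:SG}
G\in\calA_d\quad\Longleftrightarrow\quad S_G\text{ is infinite.}
\end{equation}

An open subgroup of $\GL_2(\ZZ_m)$ has open Frattini subgroup. It thus has finitely many maximal closed subgroups, all of them open; see \cite[\S4.2]{Zyw15}. This has two consequences. First, $\GL_2(\ZZ_m)$ has finitely many open subgroups of each index. Second, each $G\in\calG_d$ has finitely many proper subgroups $B_1,\ldots,B_r\in\calG_d$ such that a degree $d$ point of $X_G$ is exact if and only if it is not the image of a degree $d$ point of any $X_{B_i}$.

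\subsection{Exceptional $j$-invariants}

\begin{lemma}\label{L:gonality}
If $X_G$ has infinitely many closed points of degree at most $d$, then $[\GL_2(\Zhat):G]<202d$.
\end{lemma}
\begin{proof}
Set $n_0:=[\SL_2(\Zhat):G\cap\SL_2(\Zhat)]$, and let $\gamma$ be the gonality of $X_G\otimes_{k_G}\CC$. The given points have degree at most $d/[k_G:\QQ]$ over $k_G$, so $\gamma\leq2d/[k_G:\QQ]$ by Frey's theorem \cite[Proposition~2]{Fre94}. Abramovich's bound \cite{Abr96}, with the eigenvalue estimate $975/4096$ of Kim and Sarnak \cite{Kim03}, gives $\gamma\geq325\,n_0/2^{15}$. Hence $[\GL_2(\Zhat):G]=[k_G:\QQ]\,n_0\leq2^{16}d/325<202d$.
\end{proof}

In particular, the groups in $\calA_d$ have index less than $202d$, and $\calA_d$ is finite.

\begin{prop}\label{P:madic}
Fix $d\geq1$ and $m\geq2$. There is a finite set $J(m,d)\subseteq\Qbar$ such that
\[
[\GL_2(\ZZ_m):\pm\rho_{E,m^\infty}(\Gal_K)]<202d
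\]
for every non-CM $E/K$ with $[K:\QQ]\leq d$ and $j_E\notin J(m,d)$. If $m$ is a prime $\ell>202d$, then these curves satisfy $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$.
\end{prop}
\begin{proof}
Consider the open subgroups of $\GL_2(\ZZ_m)$ that contain $-I$, have index at least $202d$, and are maximal in some open subgroup of index less than $202d$. There are finitely many. By Lemma~\ref{L:gonality}, their modular curves have finitely many points of degree at most $d$. Let $J(m,d)$ be the set of $j$-invariants of the non-cuspidal ones.

Suppose that $\pm\rho_{E,m^\infty}(\Gal_K)$ has index at least $202d$. Join it to $\GL_2(\ZZ_m)$ by a chain of open subgroups, each maximal in the next. This chain contains one of the groups above, so $j_E\in J(m,d)$.

Now let $m=\ell>202d$ and $j_E\notin J(\ell,d)$. Lemma~\ref{L:small index} shows that $\pm\rho_{E,\ell}(\Gal_K)$ contains $\SL_2(\FF_\ell)$. Taking commutator subgroups removes the sign.
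\end{proof}

\subsection{Constructing exact points}

\begin{lemma}\label{L:Hilbert}
Let $G\in\calG_d$, set $k:=k_G$, and let $\varphi\colon X_G\to\PP^1_k$ be a $k$-morphism of degree $d/[k:\QQ]$. For any finite set $\Sigma$ of places of $k$, the $t\in k$ for which the divisor $\varphi^{-1}(t)$ is an exact point are dense in $\prod_{v\in\Sigma}k_v$.
\end{lemma}
\begin{proof}
The curves $X_G$ and $X_{B_i}$ are irreducible covers of $\PP^1_k$. So for $t$ outside a thin set, each of their fibers over $t$ is a single reduced closed point. The point of $X_G$ has degree $d$, and the only point above it in $X_{B_i}$ has degree $d\,[G:B_i]>d$. It is therefore exact. The complement of a thin subset of $k$ is dense in $\prod_{v\in\Sigma}k_v$, by \cite[Theorem~3.5.3]{Ser92} and weak approximation.
\end{proof}

\begin{lemma}\label{L:pencil}
Let $G\in\calG_d$ satisfy $\det G=\Zhat^\times$, and let $g$ be the genus of $X_G$. If $d\geq2g+1$ and $X_G$ has a divisor of degree $d$, then $G\in\calA_d$.
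\end{lemma}
\begin{proof}
The divisor is very ample; embed $X_G$ by its complete linear system. The pairs of distinct geometric points with the same $j$-invariant form a family of dimension at most $1$, and each pair imposes two conditions on a hyperplane. So a general hyperplane section $D$, defined over $\QQ$, consists of $d$ non-cuspidal points with distinct $j$-invariants.

Choose a second hyperplane section $D'$ over $\QQ$ that is disjoint from $D$, and a function $\varphi$ with divisor $D-D'$. Having $d$ distinct finite $j$-invariants is an open condition on the fibers of $\varphi$, so it holds for all but finitely many of them. Now apply Lemma~\ref{L:Hilbert}.
\end{proof}

\section{Index bounds}\label{S:index}

In this section, we bound the index of $G'$ in terms of the index of $G$.

\subsection{A single prime}

\begin{lemma}\label{L:local}
Let $N$ be an open subgroup of $\GL_2(\ZZ_p)$ of index $n$ that contains the scalars. Let $C$ be a closed subgroup of $\SL_2(\ZZ_p)$ containing $N'$, and set $r:=[\SL_2(\ZZ_p):C]/n^2$.
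\begin{enumerate}
\item If $p=2$, then $r\leq3072$. If $p$ is odd, then $r\leq(p+1)/(p-1)$.
\item If $p$ is odd and $n=1$, then $C=\SL_2(\ZZ_p)$.
\item Let $p\geq5$. Suppose that $N$ is normalized by a matrix $\tau\in\GL_2(\ZZ_p)$ with $\tau^2=I$ and $\det\tau=-1$, and that $C$ contains $\tau g\tau^{-1}g^{-1}$ for all $g\in N$. Then $r\leq p^2/(p^2-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\pg:=M_2(\FF_p)/\FF_pI$, and let $\s$ be the space of trace zero matrices in $M_2(\FF_p)$. The bracket induces an isomorphism $\bigwedge^2\pg\to\s$, even for $p=2$. Indeed, the pairwise brackets of the elementary matrices $e_{11},e_{12},e_{21}$ are $e_{12}$, $-e_{21}$ and $e_{11}-e_{22}$.

Set $\kappa:=1$ if $p$ is odd and $\kappa:=2$ if $p=2$. For $i\geq\kappa$, let $\fn_i\subseteq\pg$ be the space of classes of the $A\in M_2(\ZZ_p)$ with $I+p^iA\in N$. Define $\fc_i\subseteq\s$ from $C$ in the same way. Taking $p$-th powers shows that $\fn_i\subseteq\fn_{i+1}$ and $\fc_i\subseteq\fc_{i+1}$. Each $\fn_i$ is stable under conjugation by $N$. Taking commutators shows that
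\begin{equation}\label{E:rules}
[\fn_i,\fn_{i'}]\subseteq\fc_{i+i'}\qquad\text{and}\qquad(\Ad g-1)\,\fn_i\subseteq\fc_i\quad\text{for }g\in N.
\end{equation}

Choose a basis $x,y,z$ of $\pg$, with respective weights $a,b,c\geq\kappa$, such that each $\fn_i$ is spanned by the basis vectors of weight at most $i$. Set $s:=a+b+c$, and let $t$ be the order of the image $\bar N$ of $N$ in $\PGL_2(\ZZ/p^\kappa\ZZ)$. The groups $\PGL_2(\ZZ/p^\kappa\ZZ)$ and $\SL_2(\ZZ/p^\kappa\ZZ)$ both have order $(1-p^{-2})p^{3\kappa}$. Since $N$ contains the scalars,
\[
n=[\PGL_2(\ZZ/p^\kappa\ZZ):\bar N]\cdot\prod_{i\geq\kappa}[\pg:\fn_i]=(1-p^{-2})\,p^s/t.
\]
Suppose that $\s$ has a basis whose members lie in $\fc_{a'}$, $\fc_{b'}$ and $\fc_{c'}$, respectively. Set $s':=a'+b'+c'$ and $t':=|C(p^\kappa)|$. The same count gives $[\SL_2(\ZZ_p):C]\leq(1-p^{-2})p^{s'}/t'$, and hence
\begin{equation}\label{E:ratio}
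r\leq\frac{p^2}{p^2-1}\cdot\frac{t^2}{t'}\cdot p^{s'-2s}.
\end{equation}

The basis $[x,y],[x,z],[y,z]$ always allows $s'=2s$. For $p=2$ we have $t\leq48$, so $r\leq\frac43\cdot48^2=3072$.

From now on $p$ is odd, and we identify $\pg$ with $\s$. If $t=1$, the same basis gives $r\leq p^2/(p^2-1)$. For $t>1$, we use the classification of the subgroups of $\PGL_2(\FF_p)$ in \cite[\S2]{Ser72}.

\smallskip
\noindent\emph{Case 1: $p\nmid t$.}
Choose $g\neq1$ in $\bar N$; it is semisimple. Diagonalizing $g$ over $\overline\FF_p$, we find that $\s=\fa\oplus\fb$, where the kernel $\fa$ of $\Ad g-1$ is a line, its image $\fb$ is a plane, and $[\fb,\fb]=\fa$. Each $\fn_i$ is the sum of its intersections with $\fa$ and $\fb$, so we may take $x\in\fa$ and $y,z\in\fb$.

The map $\Ad g-1$ is bijective on each $\fn_i\cap\fb$. So (\ref{E:rules}) gives $y\in\fc_b$, $z\in\fc_c$ and $[y,z]\in\fc_{b+c}$. We may thus take $s'=2s-2a\leq2s-2$, and
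\[
r\leq\frac{t^2}{(p^2-1)\,t'}.
\]
There are three possibilities for $\bar N$.
\begin{itemize}
\item Suppose that $\bar N$ is cyclic, so $t$ divides $p-1$ or $p+1$. If $t\neq p+1$, then $t\leq p-1$ and $r<1$. If $t=p+1$, then $N(p)$ is a non-split Cartan subgroup and $r\leq(p+1)/(p-1)$.

In the situation of (iii), the matrix $\tau$ has eigenvalues $1$ and $-1$, so it normalizes this non-split Cartan subgroup without lying in it. It therefore acts on it by $h\mapsto h^p$. This gives $t'\geq p+1$ and $r<1$.

\item Suppose that $\bar N$ is dihedral of order $2k$, with $2\leq k\leq p+1$. Let $h\in N(p)$ lift a generator of a cyclic subgroup of order $k$, and let $w\in N(p)$ lift an element outside that subgroup. Then $w$ swaps the two eigenlines of $h$ over $\overline\FF_p$, so $whw^{-1}h^{-1}$ has order $k$. Thus $t'\geq k$ and $r\leq4/(p-1)$. This bound equals $(p+1)/(p-1)$ for $p=3$ and is at most $1$ for $p\geq5$.

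\item Suppose that $\bar N$ is $A_4$, $S_4$ or $A_5$. Then $p\geq5$, and $p\geq7$ in the last case. The previous argument, applied to a Klein four subgroup, shows that $-I\in C(p)$. So $t'$ is at least $8$, $24$ or $120$, and $t^2/t'$ is at most $18$, $24$ or $30$, respectively. Hence $r\leq1$.
\end{itemize}

\smallskip
\noindent\emph{Case 2: $p\mid t$ and $\bar N$ lies in a Borel subgroup.}
After conjugating, $\bar N$ is upper triangular and contains $u:=I+e_{12}$. Write $t=pk$ with $k\mid p-1$. For $x:=e_{12}$, $y:=e_{11}-e_{22}$ and $z:=e_{21}$, we have
\[
(\Ad u-1)z=y-x,\qquad(\Ad u-1)y=-2x,\qquad(\Ad u-1)x=0.
\]
So the only non-zero proper subspaces stable under $u$ are $\langle x\rangle$ and $\langle x,y\rangle$. We may therefore use this basis, with $a\leq b\leq c$.

By (\ref{E:rules}), we have $x\in\fc_b$, $y-x\in\fc_c$ and $[y,z]=-2z\in\fc_{b+c}$. So we may take $s'=2s-2a\leq 2s-2$. If $k=1$, then (\ref{E:ratio}) gives $r\leq p^2/(p^2-1)$.

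If $k>1$, then $\bar N$ contains a non-trivial diagonal element. It gives $x\in\fc_a$, $z\in\fc_c$ and $t'\geq p$. We may now take $s'=a+2c\leq2s-3$, and (\ref{E:ratio}) gives $r\leq k^2/(p^2-1)<1$.

\smallskip
\noindent\emph{Case 3: $\bar N$ contains $\PSL_2(\FF_p)$.}
Here $\s$ is an irreducible and non-trivial representation of $\bar N$. So $a=b=c$, and $\fc_a=\s$ by (\ref{E:rules}). Therefore,
\[
n=p^{s-3}\,[\PGL_2(\FF_p):\bar N]\qquad\text{and}\qquad[\SL_2(\ZZ_p):C]\leq p^{s-3}\,[\SL_2(\FF_p):N(p)'].
\]
We have $N(p)'=\SL_2(\FF_p)$ unless $p=3$ and $\bar N=\PSL_2(\FF_3)$. In that case $N(p)'$ has index $3$ and $\bar N$ has index $2$. So $r\leq1$ in either event, which also proves (ii).

\smallskip
Parts (i) and (iii) follow by collecting these bounds.
\end{proof}

\subsection{All primes}

\begin{prop}\label{P:global}
Let $G$ be an open subgroup of $\GL_2(\Zhat)$ of index $n$ that contains the scalars, and set $\iota:=[\SL_2(\Zhat):G']$.
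\begin{enumerate}
\item We have $\iota\leq3072\,n^2\prod_p(p+1)/(p-1)$, where $p$ runs over the first $\lfloor\log_2n\rfloor$ odd primes.
\item If $G$ contains a matrix $\tau$ with $\tau^2=I$ and $\det\tau=-1$, then $\iota\leq7000\,n^2$.
\item There is a squarefree integer $R\leq n$ such that $\iota$ divides $(6R)^k\prod_{p\mid R}(p^2-1)$ for some $k$.
\end{enumerate}
\end{prop}
\begin{proof}
For each prime $p$, consider the normal subgroup of $G$ consisting of the elements whose components at all primes less than $p$ are trivial. Let $N_p$ be its projection to $\GL_2(\ZZ_p)$; it is open and contains the scalars. Define $C_p\subseteq\SL_2(\ZZ_p)$ from $G'$ in the same way. Counting cosets one prime at a time gives
\[
n=\prod_p[\GL_2(\ZZ_p):N_p]\qquad\text{and}\qquad\iota=\prod_p[\SL_2(\ZZ_p):C_p].
\]
The $p$-component of any element of $G$ normalizes $N_p$, and its commutators with elements of $N_p$ lie in $C_p$. In particular, Lemma~\ref{L:local} applies to $N_p$ and $C_p$.

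At most $\log_2n$ primes have $N_p\neq\GL_2(\ZZ_p)$, and $(p+1)/(p-1)$ decreases with $p$. So (i) follows from Lemma~\ref{L:local}(i) and (ii). For (ii), use Lemma~\ref{L:local}(iii) at the primes $p\geq5$, and note that $3072\cdot2\cdot\prod_{p\geq5}(1-p^{-2})^{-1}<7000$.

Finally, let $R$ be the product of the primes $p\geq5$ with $N_p\not\supseteq\SL_2(\ZZ_p)$. Lemma~\ref{L:small index} gives $R\leq n$. For the other primes $p\geq5$ we have $C_p=\SL_2(\ZZ_p)$, since this group is perfect. Part (iii) follows, because $[\SL_2(\ZZ_p):C_p]$ divides $p^2-1$ times a power of $p$.
\end{proof}

\subsection{Extremal groups}
Let $\phi$ be Euler's function.

\begin{lemma}\label{L:Cartan}
Let $N>1$ be odd, and let $G\subseteq\GL_2(\Zhat)$ be the inverse image of a non-split Cartan subgroup of $\GL_2(\ZZ/N\ZZ)$. Then $G$ contains the scalars, $\det G=\Zhat^\times$, and
\[
[\GL_2(\Zhat):G]=N\phi(N),\qquad[\SL_2(\Zhat):G']\geq N^4/\zeta(2).
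\]
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the product of the unramified quadratic extensions of the rings $\ZZ_p$ with $p\mid N$. Write $M_2(\ZZ_N)=\mathcal O\oplus\mathcal Ow$, where $w^2=1$ and $w\alpha=\bar\alpha w$. The projection of $G$ to $\GL_2(\ZZ_N)$ is the unit group of $\mathcal O\oplus N\mathcal Ow$. The norm $\mathcal O^\times\to\ZZ_N^\times$ is surjective, and $(\mathcal O/N\mathcal O)^\times$ has order $N^2\prod_{p\mid N}(1-p^{-2})$. This gives every claim except the last.

The map $\alpha+N\beta w\mapsto\alpha$ is a ring homomorphism from $\mathcal O\oplus N\mathcal Ow$ to the commutative ring $\mathcal O/N^2\mathcal O$. So each element of $G'$ is congruent modulo $N^2$ to some $1+N\beta w$, and $|G'(N^2)|\leq N^2$. The last claim follows since $|\SL_2(\ZZ/N^2\ZZ)|\geq N^6/\zeta(2)$.
\end{proof}

\section{Large primes in families}\label{S:families}

Fix $d\geq1$. The purpose of this section is to prove the following unconditional result.

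\begin{thm}\label{T:families}
For each $G\in\calA_d$, there is a constant $c$ and an infinite subset $S\subseteq S_G$ such that $\rho_{E_j,\ell}(\Gal_{\QQ(j)})\supseteq\SL_2(\FF_\ell)$ for all $j\in S$ and all $\ell>c$.
\end{thm}

We will cut out $S$ by local conditions on the monic minimal polynomial $f_j\in\QQ[T]$ of $j$. Let $j_0$ have degree $d$. Given $\varepsilon>0$ and a finite set of places of $\QQ$, consider the $j$ of degree $d$ for which each coefficient of $f_j-f_{j_0}$ has absolute value less than $\varepsilon$ at each of these places. We call the set of such $j$ a \emph{neighborhood} of $j_0$. We say that $j_0$ is a \emph{limit point} of a set $S$ if every neighborhood of $j_0$ contains infinitely many elements of $S$.

\subsection{Limit points}
The use of cosets in the next proof is adapted from \cite[\S4]{BELOV}.

\begin{prop}\label{P:limit}
For $G\in\calG_d$, all but finitely many elements of $S_G$ are limit points of $S_G$.
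\end{prop}
\begin{proof}
We may assume that $S_G$ is non-empty. Set $X:=X_G$, $k:=k_G$ and $e:=d/[k:\QQ]$. An effective divisor $D$ of degree $d$ gives a $k$-point of the $e$-th symmetric power $X^{(e)}$ of $X$ over $k$.

We claim that for all but finitely many exact points $x$, and for every finite set $\Sigma$ of places of $k$, there is a sequence of distinct exact points $x_i$ that converges to $x$ in $\prod_{v\in\Sigma}X^{(e)}(k_v)$.

The claim implies the proposition. Indeed, for $D$ containing no cusp, let $f_D\in\QQ[T]$ be the monic polynomial whose roots are the $j$-invariants of the $d$ geometric points of $D$. It is the norm from $k$ of a polynomial whose coefficients are regular functions of $D$. So $f_{x_i}\to f_x$ at each place of $\QQ$ whose extensions to $k$ all lie in $\Sigma$. If $x$ gives an element of $S_G$, then $f_x$ is separable, and hence so is $f_{x_i}$ for large $i$. For large $i$, the roots of $f_{x_i}$ thus have degree $d$ and are non-CM, so they belong to $S_G$.

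We now prove the claim. First suppose that $\dim_kH^0(X,\mathcal O(x))\geq2$. Since $x$ is a prime divisor, there is a function $\varphi\in k(X)$ whose divisor of zeros is $x$. The claim for $x$ follows from Lemma~\ref{L:Hilbert}, on letting $t$ tend to $0$.

It remains to treat the exact points $x$ that are the only effective divisor in their class $[x]$. The group $\Pic(X)$ is finitely generated. Let $W_a(X)\subseteq\Pic(X)$ be the set of classes of effective divisors of degree $a$. By Faltings' theorem on subvarieties of abelian varieties \cite{Fal94}, each $W_a(X)$ is a finite union of cosets of subgroups of $\Pic(X)$. The same holds for the curves $X_{B_i}$. Distinct points $x$ have distinct classes. So after discarding finitely many $x$, we may assume that there is an $\alpha\in\Pic^0(X)$ of infinite order with $[x]+\ZZ\alpha\subseteq W_d(X)$.

Let $\psi_i\colon X_{B_i}\to X$ be the natural morphisms. The classes of the effective divisors of degree $d$ that are not exact points form the set
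\[
Z:=\bigcup_{0<a<d}\big(W_a(X)+W_{d-a}(X)\big)\ \cup\ \bigcup_i\psi_{i*}W_d(X_{B_i}).
\]
This is again a finite union of cosets, and $[x]\notin Z$ by our assumption on $x$. Every subgroup of a finitely generated abelian group is an intersection of subgroups of finite index. So there is an integer $M\geq1$ such that $[x]+M\Pic(X)$ is disjoint from $Z$.

The points of the Jacobian of $X$ over $\prod_{v\in\Sigma}k_v$ form a compact group. Hence there is an increasing sequence of integers $n_i$ for which $n_iM\alpha$ tends to $0$ in this group. Let $x_i$ be an effective divisor in the class $[x]+n_iM\alpha$. The $x_i$ are distinct, and they are exact points because their classes lie outside $Z$.

For $v\in\Sigma$, any accumulation point of the $x_i$ in the compact space $X^{(e)}(k_v)$ is an effective divisor in the class $[x]$. It must therefore be $x$. So $x_i\to x$, as claimed.
\end{proof}

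\subsection{Isogeny characters}
The next lemma applies reciprocity to a rational prime, so that the class group and units of $K$ play no role. This device is well known; see for example \cite{BD}.

\begin{lemma}\label{L:CFT}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Suppose that $\Gal_K$ acts on a line in $E[\ell]$ through a character $\lambda\colon\Gal_K\to\FF_\ell^\times$. Let $q\neq\ell$ be a prime that splits completely in $K$ and above which $E$ has good reduction. Then there are integers $1\leq r\leq4608$ and $0\leq k\leq rd$ such that
\[
\Big(\prod_{\fq\mid q}\lambda(\Frob_\fq)\Big)^r=q^k\quad\text{in }\FF_\ell.
\]
\end{lemma}
\begin{proof}
The curve $E$ is semistable over $K':=K(E[12])$. Set $r:=[K':K]\leq|\GL_2(\ZZ/12\ZZ)|=4608$. View $\lambda|_{\Gal_{K'}}$ as an id\`ele class character. We evaluate it on the principal id\`ele $q$, where it takes the value $1$.

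The infinite places contribute $1$ since $q>0$. At a finite place not dividing $\ell$, inertia acts unipotently on $E[\ell]$, so our character is unramified. The places not dividing $q\ell$ therefore contribute $1$, and those dividing $q$ contribute $\prod_{\fq\mid q}\lambda(\Frob_\fq)^r$.

Let $v\mid\ell$ be a place of $K'$, with ramification index $e_v$ and residue degree $f_v$ over $\ell$. Let $\theta$ be the character by which inertia acts on an $(\ell-1)$-th root of a uniformizer. On inertia we have $\lambda=\theta^{a_v}$ for some $0\leq a_v\leq e_v$. For multiplicative reduction, this holds with $a_v\in\{0,e_v\}$. For good reduction, it holds because the line extends to a finite flat group scheme of order $\ell$, which by \cite{TO70} is defined by an equation $Y^\ell=\delta Y$ with $\delta\mid\ell$.

Under local reciprocity, $\theta$ sends a unit to the inverse of the norm to $\FF_\ell$ of its residue class \cite[\S1.5]{Ser72}. So $v$ contributes $q^{-a_vf_v}$. The lemma follows with $k:=\sum_{v\mid\ell}a_vf_v$.
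\end{proof}

\subsection{Local conditions that force large image}
As in \cite[\S6.3]{Zyw15}, a Tate curve will supply an element of order $\ell$. The difficulty is to exclude Borel subgroups. Lemma~\ref{L:CFT} alone does not do this when $E$ is isogenous to some of its Galois conjugates, since complex conjugate Frobenius eigenvalues can then cancel. We get around this by starting from a curve with as few such isogenies as possible.

\begin{prop}\label{P:uniform}
Let $S$ be a non-empty set of non-CM algebraic numbers of degree $d$, each of which is a limit point of $S$. There is a neighborhood $U$ of some $j_0\in S$, and a constant $c$, such that $\rho_{E_j,\ell}(\Gal_{\QQ(j)})\supseteq\SL_2(\FF_\ell)$ for all $j\in S\cap U$ and all $\ell>c$.
\end{prop}
\begin{proof}
\emph{Step 1: the choice of $j_0$.}
Only finitely many polynomials of degree $d$ have bounded integer coefficients. Using a neighborhood at the infinite place, we deduce that $S$ has elements that are not algebraic integers.

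For $j\in S$, partition the $d$ conjugates of $j$ according to the $\Qbar$-isogeny classes of the corresponding curves. The group $\Gal_\QQ$ permutes the parts transitively, so they have a common size $b(j)$. Among the non-integral elements of $S$, choose $j_0$ with $b:=b(j_0)$ minimal. Fix a prime $p$ such that the largest $p$-adic absolute value of a coefficient of $f_{j_0}$ is $p^h$ with $h\geq1$.

\smallskip
\noindent\emph{Step 2: the choice of $U$.}
We use two facts about non-CM elliptic curves over a number field. Such a curve has ordinary reduction at a set of places of density $1$ \cite[IV, \S2.2]{Ser68}. If two such curves are not isogenous over $\Qbar$, then the places at which their Frobenius eigenvalues generate the same field have density $0$ \cite{KPR16}.

Apply these facts to the conjugates of $E_{j_0}$ over the splitting field of $f_{j_0}$, and choose a suitable place of degree $1$. We obtain a prime $q\nmid6p$ with the following properties.
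\begin{itemize}
\item The polynomial $f_{j_0}$ is $q$-integral and has $d$ distinct roots $r_1,\ldots,r_d\in\FF_q-\{0,1728\}$.
\item Each curve $E_{r_i}/\FF_q$ is ordinary. Denote its Frobenius polynomial by $P_i$, and the imaginary quadratic field generated by a root of $P_i$ by $F_i$.
\item We have $F_i=F_{i'}$ if and only if the conjugates of $j_0$ reducing to $r_i$ and $r_{i'}$ give isogenous curves.
\end{itemize}
The ``if'' in the last property holds because $F_i$ is the geometric endomorphism algebra of $E_{r_i}$. Each field in the list $F_1,\ldots,F_d$ thus appears exactly $b$ times.

Let $U$ be the neighborhood of $j_0$ on which the coefficients of $f_j-f_{j_0}$ have absolute value less than $1$ at $p$ and at $q$. Take any $j\in S\cap U$. Set $K:=\QQ(j)$ and $E:=E_j$, and let $L$ be the splitting field of $f_j$.

The largest $p$-adic absolute value of a coefficient of $f_j$ is again $p^h$. In particular, $j$ is not integral and so $b(j)\geq b$. By Hensel's lemma, $q$ splits completely in $L$. Fix a prime $\mathfrak Q$ of $L$ above $q$, and label the roots of $f_j$ so that $j_i\equiv r_i\pmod{\mathfrak Q}$.

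If $E_{j_i}$ and $E_{j_{i'}}$ are isogenous over $\Qbar$, then $F_i=F_{i'}$. So the partition by isogeny class refines the partition by the fields $F_i$. The parts of the first have size $b(j)\geq b$, and those of the second have size $b$. The two partitions therefore agree:
\begin{equation}\label{E:blocks}
F_i=F_{i'}\quad\Longleftrightarrow\quad E_{j_i}\text{ and }E_{j_{i'}}\text{ are isogenous over }\Qbar.
\end{equation}

\smallskip
\noindent\emph{Step 3: the choice of $c$.}
Consider the finitely many algebraic integers
\begin{equation}\label{E:list}
\beta_i^2-\beta_{i'}^2\qquad\text{and}\qquad(\beta_1\cdots\beta_d)^r-q^k,
\end{equation}
where each $\beta_i$ is a root of $P_i$, $1\leq r\leq4608$ and $0\leq k\leq rd$. Choose $c$ larger than the absolute values of their norms, and larger than $q$, $h\cdot d!$ and $p^{2\cdot d!}$. This constant does not depend on $j$.

Take a prime $\ell>c$, and suppose that $\rho_{E,\ell}(\Gal_K)\not\supseteq\SL_2(\FF_\ell)$. Let $\chi$ be the mod $\ell$ cyclotomic character.

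\smallskip
\noindent\emph{Step 4: the places above $p$.}
Let $w$ be a normalized discrete valuation of $L$ above $p$ with $w(j_i)<0$; there is one for each $i$. We have $|w(j_i)|\leq h\cdot d!<\ell$. Over $L_w$, the curve $E_{j_i}$ is a twist of a Tate curve by a character of order at most $2$. Since $\ell\nmid w(j_i)$, the decomposition group $D_w$ acts on $E_{j_i}[\ell]$ through a group containing an element of order $\ell$ \cite[IV, A.1.5]{Ser68}. So $D_w$ stabilizes exactly one line, namely the one coming from $\mu_\ell$. The square of the character on this line is $\chi^2$.

In particular, $\ell$ divides the order of $\rho_{E,\ell}(\Gal_K)$. By \cite[Proposition~15]{Ser72}, the group $\Gal_K$ therefore acts on a line in $E[\ell]$ through some character $\lambda$. Conjugating this line gives a line in each $E_{j_i}[\ell]$, on which $\Gal_L$ acts through a character $\lambda_i$.

We claim that $\lambda_i^2=\lambda_{i'}^2$ whenever $F_i=F_{i'}$. By (\ref{E:blocks}), the group of homomorphisms $E_{j_i}\to E_{j_{i'}}$ over $\Qbar$ is infinite cyclic, so $\Gal_L$ acts on it by signs. The semisimplified mod $\ell$ representations of the two curves thus agree up to a quadratic twist. Hence $\lambda_{i'}^2$ is either $\lambda_i^2$ or $\chi^2\lambda_i^{-2}$.

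Choose $w$ as above with $w(j_i)<0$. Since the curves are isogenous, we also have $w(j_{i'})<0$. So $\lambda_i^2$ and $\lambda_{i'}^2$ both equal $\chi^2$ on $D_w$. The second alternative would force $\chi^2$ to be trivial on $D_w$. Then $\ell$ would divide $p^{2f}-1$, where $f\leq d!$ is the residue degree of $w$. This contradicts $\ell>c$ and proves the claim.

\smallskip
\noindent\emph{Step 5: the places above $q$.}
Fix a prime of $\Qbar$ above $\ell$. For each $i$, choose a root $\beta_i$ of $P_i$ that reduces to $\lambda_i(\Frob_{\mathfrak Q})$ modulo this prime. As $i$ varies, these reductions are the values $\lambda(\Frob_\fq)$ at the $d$ primes $\fq$ of $K$ above $q$.

Step~4 and Lemma~\ref{L:CFT} show that certain numbers in (\ref{E:list}) vanish modulo our prime. Since $\ell>c$, they are zero. That is, $\beta_i^2=\beta_{i'}^2$ whenever $F_i=F_{i'}$, and $(\beta_1\cdots\beta_d)^r=q^k$ for some $r\geq1$ and $k\geq 0$.

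The first equality shows that $\gamma_F:=\beta_i/\bar\beta_i=\beta_i^2/q$ depends only on the field $F=F_i$. Dividing the second equality by its complex conjugate gives
\[
\prod_F\gamma_F^{\,br}=1,
\]
where $F$ runs over the distinct fields among the $F_i$.

No $\gamma_F$ is a root of unity, since the curves $E_{r_i}$ are ordinary. So $\gamma_F$ is a non-zero vector in the $\QQ$-vector space $\Qbar^\times\otimes_\ZZ\QQ$, and $\Gal_\QQ$ acts on it through the quadratic character of $F$. Eigenvectors for distinct characters are linearly independent, which contradicts the displayed relation. Therefore, $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:families}}
The set $S_G$ is infinite by (\ref{E:SG}). Remove the elements that are not limit points of $S_G$; there are finitely many by Proposition~\ref{P:limit}. The remaining set $S$ satisfies the hypothesis of Proposition~\ref{P:uniform}. The resulting subset $S\cap U$ is infinite, because $j_0$ is a limit point of $S$. \qed

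\section{Proofs of the main theorems}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T:main}}
Let $m$ be the product of the primes $\ell\leq202d$. Let $J$ be the union of the following finite sets:
\begin{itemize}
\item the set $J(m,d)$ of Proposition~\ref{P:madic};
\item the sets $J(\ell,d)$ with $202d<\ell\leq c$;
\item the sets $S_G$ for the finitely many $G\in\calG_d-\calA_d$ of index less than $202d$.
\end{itemize}

Take $E/K$ as in the theorem. By Proposition~\ref{P:madic}, we have $\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)$ for all $\ell>202d$, and the group $G_E$ has index less than $202d$. Lemma~\ref{L:Goursat} gives $\rho_E(\Gal_K)'=G_E'$.

If $K=\QQ(j_E)$, then $j_E\in S_{G_E}$. Since $j_E\notin J$, we must have $G_E\in\calA_d$. This proves (i).

Proposition~\ref{P:global}(i) gives $\iota(E)\leq B(d)$. If $K$ has a real place, then the image $\tau\in G_E$ of a complex conjugation satisfies $\tau^2=I$ and $\det\tau=-1$. Proposition~\ref{P:global}(ii) then gives $\iota(E)\leq7000(202d)^2<3\cdot10^8\,d^2$. \qed

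\subsection{Proof of Theorem~\ref{T:minimal} and Corollary~\ref{C:equiv}}
Applying Lemma~\ref{L:small index} to $\rho_{E,\ell}(\Gal_K)'$, we find that
\begin{equation}\label{E:easy}
\rho_{E,\ell}(\Gal_K)\supseteq\SL_2(\FF_\ell)\quad\text{for all }\ell>\iota(E).
\end{equation}
So if infinitely many $j$ of degree $d$ have $\iota(j)=n$, then Theorem~\ref{T:main} with $c=n$ shows that $n\in\calI_d$.

Conversely, suppose that $n=[\SL_2(\Zhat):G']$ with $G\in\calA_d$. Take $S$ and $c$ as in Theorem~\ref{T:families}, and remove from $S$ the finite sets $J(\ell,d)$ with $202d<\ell\leq c$. Lemma~\ref{L:Goursat} applies to each of the infinitely many remaining $j$. Since they lie in $S_G$, they all have $\iota(j)=n$. This proves the theorem.

If Conjecture~\ref{C:uniform} holds for $d$, then Theorem~\ref{T:main} gives $\iota(j)\in\calI_d$ for all but finitely many $j$ of degree $d$. Conversely, this statement implies that $\iota$ is bounded on the non-CM $j$ of degree $d$, and the conjecture for $d$ follows from (\ref{E:easy}). \qed

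\subsection{Proof of Theorem~\ref{T:size}}
\emph{Upper bounds.}
By Theorem~\ref{T:minimal} and (\ref{E:easy}), each element of $\calI_d$ satisfies the bounds of Theorem~\ref{T:main}(ii). A field of odd degree has a real place, and $B(d)$ increases with $d$. This gives the upper bounds in (i) and (ii).

Fix $\varepsilon>0$. By Proposition~\ref{P:global}(iii), for each $n\in\calI_d$ there is a squarefree $R<202d$ and a factorization $n=n_1n_2$ such that $n_1$ divides $\prod_{p\mid R}(p^2-1)$ and every prime factor of $n_2$ divides $6R$. For a given $R$, the divisor bound leaves $O_\varepsilon(d^\varepsilon)$ choices for $n_1$. The number of choices for $n_2\leq B(d)$ is at most
\[
B(d)^\varepsilon\prod_{p\mid6R}(1-p^{-\varepsilon})^{-1}\ll_\varepsilon d^{4\varepsilon}.
\]
Hence $|\calI_d|\ll_\varepsilon d^{1+5\varepsilon}$.

\smallskip
\noindent\emph{Lower bounds in (ii) and (iii).}
Let $p$ be a prime with $d<p\leq2d$; there is at least one. Let $G\in\calG_d$ be the group of matrices that are upper triangular modulo $p$. The curve $X_G=X_0(p)$ has a rational cusp, and its genus $g\leq\lfloor(p+1)/12\rfloor$ satisfies $2g+1\leq d$. So $G\in\calA_d$ by Lemma~\ref{L:pencil}.

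Since $G'(p)$ is unipotent, $\calI_d$ contains a multiple of $p^2-1$. In particular, $\max\calI_d>d^2$. There are $d^{1+o(1)}$ choices of $p$, and an integer at most $B(d)$ has $d^{o(1)}$ divisors. Hence $|\calI_d|\geq d^{1+o(1)}$.

\smallskip
\noindent\emph{Lower bound in (i).}
By (ii), we may assume that $d$ is large. Let $N_0$ be the product of the odd primes $p\leq\frac14\log d$. We have $3\mid N_0$, and $N_0^2\leq d$ by Chebyshev's estimate. Set $N:=3^kN_0$, where $k\geq0$ is maximal subject to $e:=N\phi(N)\leq d$. Then $e>d/9$, and $N/\phi(N)\gg\log\log d$ by Mertens' theorem.

Let $G$ be the group of Lemma~\ref{L:Cartan}; it belongs to $\calG_e$. A fiber of $\pi_G$ over a rational point is a divisor of degree $e$. The genus $g$ of $X_G$ is at most $1+e/12$, so $2g+1\leq e$. Lemma~\ref{L:pencil} shows that $G\in\calA_e$. Therefore, $\calI_e$ contains the integer
\[
[\SL_2(\Zhat):G']\geq\frac{N^4}{\zeta(2)}=\frac{e^2}{\zeta(2)}\Big(\frac N{\phi(N)}\Big)^2\gg(d\log\log d)^2.
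\]
Since $e\leq d$, this completes the proof. \qed

\end{document}
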